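\documentclass[aps,prd,preprint,nofootinbib]{revtex4}
\usepackage{amsmath}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{Weighty matters on a moving brane}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
``There is no such thing as a free fall.''
\newline
\newline
Matter on a brane that moves in a warped throat is disformally coupled, and it has been hoped that the motion can hide the resulting fifth force. It is shown that this force measures the weight of the matter in the extra dimensions, and that in a throat the weight cannot be shed. For every potential, every speed and any combination of radial and angular motion, the force obeys a sharp time-averaged lower bound set by a brane at rest. The only correction is of the order of the Hubble rate divided by the warped Kaluza-Klein scale. A sum rule for general warped Type IIB compactifications then ties the force to the five-form flux $N$. In an anti-de Sitter throat, the mean short-distance fifth force on a D3-brane is at least $N/2$ times gravity, whether the brane carries dark or visible matter.
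\end{abstract}

\maketitle

Matter need not fall according to the metric $g_{\mu\nu}$ that it curves. In the presence of a scalar field it may follow the geodesics of Bekenstein's disformal metric \cite{Bekenstein},
\be \label{disformal}
\bar g_{\mu\nu}=C(\phi)g_{\mu\nu}+D(\phi)\phi_{,\mu}\phi_{,\nu}\,.
\ee
The price is a fifth force, whose ratio to the Newtonian attraction we denote by $\ep$. For a light field with a constant conformal coupling, observations allow $\ep\lesssim10^{-5}$ in the visible sector \cite{Cassini} and $\ep\lesssim10^{-2}$ in the dark sector \cite{dark}.

Koivisto and Wills \cite{KW} derived the relation (\ref{disformal}) for matter on a Dirac-Born-Infeld (DBI) brane moving in a warped throat. They proposed that this matter and the position of the brane are the dark matter and the dark energy, a scenario developed in \cite{KWZ,vdBT}. They also suggested that disformal screening \cite{KMZ,ZKM} could allow the Standard Model to ride on moving branes. Sakstein \cite{Sak1} later found no new local screening in the non-relativistic limit. He observed, however, that the cosmological motion of the field contributes to the scalar charge of matter and might cancel it, and he named string constructions, where $C$ and $D$ are related, as good candidates\footnote{See Eq.~(3.25) and footnote 12 of \cite{Sak1}. For a canonical field with exponential couplings and potential, a search among the attractors found no viable example \cite{Sak2}.}. That possibility is hard to exclude model by model, since the potential of the brane is practically a free function.

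The main contribution of this essay is to settle the question for all potentials at once. We first obtain the force for an arbitrary trajectory in any number of extra dimensions, Eq.~(\ref{eps}). We then prove that in a throat no motion can reduce its time average by more than a boundary term, Eq.~(\ref{mean}). Finally we bound the remaining static force by the flux of the compactification, Eq.~(\ref{sumrule}). The two approximations behind the scenario turn out to decide the matter. The four-dimensional description makes the boundary term negligible, and the probe approximation makes the force stronger than gravity.

Write the ten-dimensional metric as
\be \label{bulk}
ds^2=A^2(y)\left(g_{\mu\nu}dx^\mu dx^\nu+q_{ab}dy^ady^b\right),\qquad A=h^{-1/4},\quad q_{ab}=h\,g_{ab}\,,
\ee
where $h$ is the warp factor and $g_{ab}$ the unwarped internal metric. Light crosses the internal space at unit speed in the optical metric $q_{ab}$. Unless we say otherwise, inner products $\la\cdot,\cdot\ra$, norms and covariant derivatives refer to it. A brane at $y^a(x)$ has the induced metric\footnote{Thus $C\propto h^{-1/2}$ and $D\propto h^{1/2}$, as in \cite{KWZ}. The two exponents appear interchanged in \cite{KW}.}
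\be
\bar g_{\mu\nu}=A^2\hat g_{\mu\nu}\,,\qquad \hat g_{\mu\nu}=g_{\mu\nu}+\la\partial_\mu y,\partial_\nu y\ra\,.
\ee
We study the action of \cite{KW,KWZ} with all the transverse directions restored,
\be \label{action}
S=\int d^4x\left[\sqrt{-g}\left(\frac{M^2}{2}R+\sigma-V\right)-\sigma\sqrt{-\hat g}\right]-\sum m\int\sqrt{-\bar g_{\mu\nu}dx^\mu dx^\nu}+S_b\,.
\ee
Here $M$ is the reduced Planck mass and $V(y)$ is any smooth potential. The sum runs over dust particles on the brane, and $S_b$ describes dust that is minimally coupled to $g_{\mu\nu}$. As in those dust models, world-volume two-forms are left out. For a D3-brane the redshifted tension is $\sigma=T_3A^4$. We shall need this relation only for the sum rule, and until then $A$, $\sigma$ and $q_{ab}$ may be independent.

Consider a flat expanding universe with scale factor $a$, in which the brane has velocity $v=\dot y$ and Lorentz factor $\ga=(1-v^2)^{-1/2}$. A comoving particle has the Lagrangian $-mA/\ga$ and the energy $E=mA\ga$. If $\nu$ is the constant comoving number density, the matter density is $\rho=\nu E/a^3=3M^2H^2\Omega$, and
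\be \label{Hdot}
2M^2\dot H=-\rho-\rho_b-\sigma\ga v^2\le0\,.
\ee
Left to itself the particle would follow a geodesic of the bulk. To keep it aboard, the brane must exert the force given by the Euler-Lagrange expression
\be \label{F}
F=\frac{D}{dt}(Ev)+\frac{m}{\ga}\nabla A\,,\qquad \la F,v\ra=\dot E\,.
\ee
Up to its sign, this is the weight of the particle.

Let us first see how weight turns into a fifth force. We use the Newtonian gauge, with line element $-(1+2\Psi)dt^2+a^2(1-2\Psi)d{\bf x}^2$. One potential suffices, because all anisotropic stresses are of second order. Let $\chi$ be the displacement of the brane, in an orthonormal frame that is parallel along its trajectory. Let $\delta$ be the contrast in the number of particles per coordinate volume, so that $\dot\delta=-\partial_i\dot x^i$. A particle has the Lagrangian
\be
L=-mA\sqrt{1+2\Psi-a^2(1-2\Psi)\dot{\bf x}^2-|\partial_ty+\dot x^i\partial_iy|^2}\,.
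\ee
To first order its momentum is $Ea^2\dot x^i+E\la v,\partial_i\chi\ra$, and
$\partial_iL=\partial_i[E\la v,\dot\chi\ra-m\la\nabla A,\chi\ra/\ga-E\Psi]$. The terms with $\dot\chi$ cancel in the equation of motion, and those with $\chi$ combine into (\ref{F}). For comoving wavenumber $k$ this gives
\be \label{dust}
\frac{d}{dt}(Ea^2\dot\delta)=-k^2\left(E\Psi+\la F,\chi\ra\right),\qquad \frac{d}{dt}(a^2\dot\delta_b)=-k^2\Psi\,.
\ee

For the brane, the terms quadratic in $\dot\chi$ come from $-(a^3\sigma+\nu mA)\sqrt{1-|\dot y|^2}$. Expanding the determinant in (\ref{action}) gives the gradient terms $-(a\sigma/2\ga)(|\partial_i\chi|^2+\ga^2\la v,\partial_i\chi\ra^2)$. Each particle pushes on the brane with the force $-F$. Hence
\be \label{brane}
\frac{d}{dt}(K\dot\chi)+k^2Z\chi=-\nu F\delta+R_1\,,
\ee
with the positive matrices
\be
K=a^3(\sigma\ga+\rho)B\,,\qquad Z=\frac{a\sigma}{\ga}B\,,\qquad B=1+\ga^2vv^T,\qquad B^{-1}=1-vv^T.
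\ee
The remainder $R_1$ is linear in $\chi,\dot\chi,\Psi,\dot\Psi$, with coefficients independent of $k$. It contains the Hessian of $V$ and the internal curvature. All transverse modes therefore share the sound speed\footnote{The common speed was found for an empty brane in \cite{LRST}, and the dependence on matter for one field in \cite{vdBKL}. Both are instances of Carter's result that the total surface stress governs the bending of a brane \cite{Carter}.} $c^2=\sigma/[\ga(\sigma\ga+\rho)]$. The Einstein constraints close the system,
\begin{align}
2M^2\left[\frac{k^2}{a^2}\Psi+3H(\dot\Psi+H\Psi)\right]&=-\rho\delta-\rho_b\delta_b+R_2\,,\label{c1}\\
2M^2(\dot\Psi+H\Psi)&=\sigma\ga\la v,\chi\ra-\frac{a^2}{k^2}(\rho\dot\delta+\rho_b\dot\delta_b)\,,\label{c2}
\end{align}
where $R_2$ is linear in $\chi,\dot\chi,\Psi$, again with coefficients independent of $k$.

The short-distance limit can be taken without assuming that the background varies slowly. Fix a smooth background on a compact time interval, and fix the initial value of $Y=(\delta,\dot\delta,\delta_b,\dot\delta_b)$. Take $\chi=O(k^{-2})$ and $\dot\chi=O(k^{-1})$ initially. Define $\zeta$ and $U$ by
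\be
k^2\chi=\zeta-\nu Z^{-1}F\delta\,,\qquad U=|Y|+|\zeta|+|\dot\zeta|\,.
\ee
Then $\chi$ and $\dot\chi$ are $O(U/k^2)$. For large $k$ the constraints give $\dot\Psi=O(U/k^2)$ and $k^2\Psi=-a^2(\rho\delta+\rho_b\delta_b)/2M^2+O(U/k^2)$. Equations (\ref{dust}) and (\ref{brane}) become
\be \label{system}
\dot Y={\cal M}Y+{\cal C}\zeta+O(U/k^2)\,,\qquad \frac{d}{dt}(K\dot\zeta)+k^2Z\zeta=O(U)\,,
\ee
where ${\cal M}$ and ${\cal C}$ are smooth matrices independent of $k$.

The energy ${\cal E}=|Y|^2+\zeta^TZ\zeta+k^{-2}\dot\zeta^TK\dot\zeta$ is initially bounded as $k\to\infty$. By (\ref{system}) it obeys $\dot{\cal E}\le{\rm const}\cdot{\cal E}$, with a constant independent of $k$. Thus $Y$ and $\zeta$ stay bounded and $\dot\zeta=O(k)$. The second equation now reads $\zeta=-k^{-2}Z^{-1}d(K\dot\zeta)/dt+O(1/k)$. Insert this into the variation-of-constants formula for the first equation and integrate once by parts. The result is that $Y$ differs by $O(1/k)$ from the solution of $\dot Y={\cal M}Y$. Written out, this says that {\it the short-wavelength perturbations obey}
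\be \label{growth}
\frac{1}{Ea^2}\frac{d}{dt}(Ea^2\dot\delta)=\frac{(1+\ep)\rho\delta+\rho_b\delta_b}{2M^2}\,,\qquad
\frac{1}{a^2}\frac{d}{dt}(a^2\dot\delta_b)=\frac{\rho\delta+\rho_b\delta_b}{2M^2}\,,
\ee
{\it where, for any trajectory and any density of matter,}
\be \label{eps}
\ep=\frac{2M^2\ga}{\sigma E^2}\left(|F|^2-\la F,v\ra^2\right)=\frac{2M^2A^2}{\sigma\ga^3}\,|\alpha|^2\,.
\ee
Here $|\alpha|$ is the proper acceleration of a comoving particle in the bulk metric (\ref{bulk}). The second form follows because $m\alpha$ has the covariant components $(\ga/A)(-\dot E,F)$.

So the force vanishes exactly when the particles fall freely through the bulk. For a single field $\phi$ with the usual DBI normalisation, Eq.~(\ref{eps}) reduces to $\ep=2M^2(d\ln E/d\phi)^2/\ga$, the result of van de Bruck and Teixeira \cite{vdBT}. The cancellation sought in \cite{Sak1} is the geodesic equation $F=0$. So is the high-density equation of disformal screening \cite{KMZ}, in which the matter term dominates the field equation. Screening is weightlessness, and the question is how long weightlessness can last.

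Let us then turn to the geometry. Wherever $\nabla A\ne0$, define the downward unit vector $n$, the fall time $\tau$ and the vector field $X$ by
\be
\nabla\ln A=-\frac{n}{\tau}\,,\qquad X=\tau n\,.
\ee
The flow of $X$ lowers $\ln A$ at unit rate. A brane at rest at a given point has $|F|=E/\tau$, and hence the force
\be \label{eps0}
\ep_0=\frac{2M^2}{\sigma\tau^2}\,.
\ee
We shall call a region a {\it throat} if the flow of $X$ stretches optical lengths fast enough, in the sense that for every vector $w$
\be \label{throat}
\la w,\nabla_wX\ra\ge\frac12\la w,n\ra^2+\frac34\left(|w|^2-\la w,n\ra^2\right).
\ee
No symmetry is required.

In $AdS_5\times X_5$, with $h=L^4/r^4$, one has $\tau=L^2/r$. The optical metric is the cone $d\tau^2+\tau^2ds^2_{X_5}$, and $X=\tau\partial_\tau$. The left side of (\ref{throat}) is then $|w|^2$. The condition holds with room to spare, so it survives small deformations that break the isometries. In the Klebanov-Tseytlin geometry \cite{KT}, $h=L^4u/r^4$ with $u=\ln(r/r_s)$. Putting $z=u-\frac14$, we have $d\ln A/du=z/u$ and $\tau\propto u^{3/2}/(rz)$, while the angular optical radii are proportional to $\sqrt u/r$. The radial and angular stretching rates are the logarithmic derivatives of these two lengths with respect to $-\ln A$, namely
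\be
1-\frac{z-1}{4z^2}\ge\frac{15}{16}\qquad\mbox{and}\qquad 1-\frac1{4z}\,.
\ee
This geometry is therefore a throat for $u\ge5/4$.

To compare $\ep$ with $\ep_0$, rewrite (\ref{F}) as
\be \label{motion}
\frac{Dv}{dt}=\frac{n}{\ga^2\tau}+b\,,\qquad b=\frac{F-\la F,v\ra v}{E}\,.
\ee
Split $b$ into parts parallel and perpendicular to $v$. Equations (\ref{eps}) and (\ref{eps0}) then give
\be \label{s}
s^2\equiv\frac{\ep}{\ep_0}=\tau^2\left(\ga^3|b_\parallel|^2+\ga|b_\perp|^2\right).
\ee
The weight $\ga^3$ suggests measuring speed by
\be
I(v)=\int_0^{v}\frac{du}{(1-u^2)^{3/4}}\,,\qquad I'=\ga^{3/2}\,,
\ee
where $v$ also stands for $|v|$. Unlike the rapidity, $I$ stays finite at the speed of light. It tends to the lemniscate constant $\varpi=2.622\ldots$. We need three inequalities,
\be \label{three}
\frac{I}{v}\le\ga^{1/2}\,,\qquad \ga^{-1/2}+\frac{vI}{2}\ge1\,,\qquad \frac{I}{v}\left(1-\frac{v^2}{4}\right)\ge1\,.
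\ee
Each is an equality at $v=0$ and follows by comparing derivatives. For the first, $(v\ga^{1/2})'=\ga^{1/2}(1+\ga^2)/2\ge\ga^{3/2}$. For the second, the derivative of the left side is $I/2$. For the third,
\be
\left(\frac{v}{1-v^2/4}\right)'=\frac{1+v^2/4}{(1-v^2/4)^2}\le\left(1-\frac{v^2}{4}\right)^{-3}\le(1-v^2)^{-3/4}\,,
\ee
where the last step is Bernoulli's inequality $(1-v^2/4)^4\ge1-v^2$.

Now consider the function
\be
W=\frac{I(v)}{v}\la v,X\ra\,,\qquad |W|\le\varpi\tau\,,
\ee
which is smooth also at $v=0$. Let $\psi$ be the angle between $v$ and $n$. The derivative of the vector $(I/v)\,v$ multiplies the parallel part of $Dv/dt$ by $\ga^{3/2}$ and the perpendicular part by $I/v$. Using (\ref{motion}),
\be
\dot W=\ga^{-1/2}\cos^2\psi+\frac{I}{v\ga^2}\sin^2\psi+\frac Iv\la v,\nabla_vX\ra+\tau\left\la n,\ga^{3/2}b_\parallel+\frac Ivb_\perp\right\ra.
\ee
The last term is at least $-s$, by Cauchy-Schwarz, Eq.~(\ref{s}) and the first of (\ref{three}). Applying (\ref{throat}) to the third term, and then the other two inequalities, we find
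\be \label{pointwise}
\dot W\ge\left(\ga^{-1/2}+\frac{vI}{2}\right)\cos^2\psi+\frac Iv\left(1-\frac{v^2}4\right)\sin^2\psi-s\ \ge\ 1-s\,.
\ee

Multiply by $H$ and integrate from $t_1$ to $t_2$. Since $H>0$ and $\dot H\le0$,
\be
\int H\dot W\,dt=\big[HW\big]_{t_1}^{t_2}-\int\dot HW\,dt\le\varpi\tau_{\max}\left[(H_1+H_2)+(H_1-H_2)\right].
\ee
We arrive at the central result. {\it On every solution that stays in a throat during $\Delta=\ln(a_2/a_1)$ e-folds,}
\be \label{mean}
\frac1\Delta\int\sqrt{\frac{\ep}{\ep_0}}\;d\ln a\ \ge\ 1-\frac{2\varpi H_1\tau_{\max}}{\Delta}\,,
\ee
{\it where $\tau_{\max}$ is the largest fall time along the trajectory.} The potential, the density and the Lorentz factor are unrestricted.

This is sharp in three respects. First, a worldline at rest saturates (\ref{pointwise}). Second, the number $3/4$ in (\ref{throat}) cannot be lowered. If the angular stretching rate is $\eta$, steady motion along a geodesic of a level set of $A$ has $Dv/dt=-\eta v^2n/\tau$, and therefore
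\be
s=\ga^{1/2}\left|1-(1-\eta)v^2\right|=1+\left(\eta-\tfrac34\right)v^2+O(v^4)\,.
\ee
For $\eta<3/4$ a slow orbit thus keeps $s<1$ indefinitely. Third, the boundary term is needed. In anti-de Sitter space $F=0$ implies $d\la v,X\ra/dt=1$, so that $\tau^2=\tau_0^2+(t-t_0)^2$. A brane can be weightless for a Hubble time, but only by reaching $\tau\sim1/H$.

That escape lies outside the four-dimensional theory. The scale $1/\tau$ is the redshifted curvature scale at the position of the brane, which is the mass scale of the Kaluza-Klein modes localised there. The action (\ref{action}) omits these modes, so it can describe sub-horizon forces only if $H\tau\ll1$. If $1/\tau$ exceeds an electronvolt, for instance, the correction in (\ref{mean}) is below $10^{-26}$ for any e-fold since matter-radiation equality.

The argument has two simple extensions. Outside a throat, suppose only that $\la w,\nabla_wX\ra\ge-\Lambda|w|^2$ with $\Lambda\ge0$. Replace $W$ by $\la v,X\ra$, whose derivative is at least $1-(1+\Lambda)v^2-s$. Equation (\ref{Hdot}) gives $v^2\le2M^2|\dot H|/\sigma$, and so
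\be \label{slow}
\frac1\Delta\int\sqrt{\frac{\ep}{\ep_0}}\;d\ln a\ \ge\ 1-(1+\Lambda)\max\frac{2M^2|\dot H|}{\sigma}-\frac{2H_1\tau_{\max}}{\Delta}\,.
\ee
A tension far above the cosmic density thus prevents screening in any geometry, away from the critical points of $A$. Also, the proof of (\ref{pointwise}) used only the worldline of one particle. It applies to a bent brane in any metric $g_{\mu\nu}$, if $t$ is the proper time along the projected worldline and $\ep$ is defined by the last expression in (\ref{eps}). The acceleration of the projection only adds an orthogonal spacelike part to $\alpha$. The bound on the acceleration therefore holds in dense environments too, although we have identified $\ep$ with a force ratio only on homogeneous backgrounds.

It remains to find out how small $\ep_0$ can be. Take a D3-brane in a compactification of the Giddings-Kachru-Polchinski type \cite{GKP}. In this paragraph, norms and volumes refer to the unwarped metric $g_{ab}$. We use two standard relations, in the conventions of \cite{BM}. The Planck mass and the five-form flux through a level set $\Sigma_A$ of the warp factor are given by
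\be \label{standard}
\kappa^2M^2=\int h\,d{\rm vol}\equiv{\cal V}\,,\qquad \int_{\Sigma_A}|\nabla h|\,d\Sigma=2\kappa^2T_3N(A)\,,
\ee
where $\kappa$ is the ten-dimensional gravitational coupling and $2\kappa^2T_3=(2\pi)^4g_s\alpha'^2$. Equation (\ref{eps0}) becomes $\ep_0=2M^2|\nabla\ln A|^2/T_3$. Let ${\cal U}$ be any region in which $h$ is smooth and positive and $\nabla h\neq0$, and restrict $\Sigma_A$ to it. Since $|\nabla h|=4h|\nabla\ln A|$, the coarea formula gives
\be
{\cal V}_{\cal U}=\int d\ln A\int_{\Sigma_A}\frac{h\,d\Sigma}{|\nabla\ln A|}=\frac{M^2}{2T_3}\int d\ln A\int_{\Sigma_A}\frac{|\nabla h|}{\ep_0}\,d\Sigma\,.
\ee
Write $[\,\cdot\,]_A$ for the average over $\Sigma_A$ weighted by the flux. As in \cite{BM}, we assume that the rest of the space contributes a non-negative warped volume. Then (\ref{standard}) yields {\it the sum rule}
\be \label{sumrule}
\int N(A)\left[\frac1{\ep_0}\right]_A d\ln A=\frac{{\cal V}_{\cal U}}{\cal V}\le1\,.
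\ee
It requires neither a cone nor any isometry. In particular, a region where the static force is everywhere below $\ep_*$ has $\int N\,d\ln A\le\ep_*$. Where the force is weak and the flux is appreciable, there is almost no warping left to change the masses of the particles.

In an anti-de Sitter throat, $N$ is constant and $\ep_0\propto A^{-2}$. If the throat extends from $A_{\rm IR}$ to $A_{\rm UV}$, the sum rule gives
\be \label{ads}
\ep_0\ge\frac N2\,\frac{A_{\rm UV}^2-A_{\rm IR}^2}{A^2}\,.
\ee
With $\ep_0=2M^2/\phi^2$ and $A_{\rm IR}\to0$, this special case is the Baumann-McAllister bound $\phi^2\le4M^2/N$ \cite{BM}. More generally, consider any throat in which $\tau$ is constant on the level sets of $A$. Taking $w=n$ in (\ref{throat}) gives $d\ln\tau/d\ln A\le-1/2$. Since $\ep_0\propto A^{-4}\tau^{-2}$, it follows that $\ep_0(A')\le\ep_0(A)(A/A')^3$ for $A'<A$. Applying (\ref{sumrule}) between any lower level $A_*$ of the throat and the brane,
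\be \label{general}
\ep_0(A)\ge\frac{N_{\min}}{3}\left(1-\frac{A_*^3}{A^3}\right),
\ee
where $N_{\min}$ is the least flux between the two levels.

We can now combine the results. Let $\ep_{\min}$ be the least value of $\ep_0$ along the trajectory. Equation (\ref{mean}) and Cauchy-Schwarz show that, {\it whenever the bracket below is positive,}
\be \label{main}
\frac1\Delta\int\ep\,d\ln a\ \ge\ \ep_{\min}\left(1-\frac{2\varpi H_1\tau_{\max}}{\Delta}\right)^2 .
\ee
{\it In a long anti-de Sitter throat, $A_{\rm IR}/A_{\rm UV}\to0$, one has $\ep_{\min}\ge N/2$. In the Klebanov-Tseytlin throat, $\ep_{\min}$ is bounded by (\ref{general}).} For a stack of $N_b$ branes the tension is $N_b$ times larger and $N$ is replaced by $N/N_b$. The stack is a probe only if this ratio is large.

One might hope that a force delivered in short bursts would leave structure formation alone. It does not. Let $\Pi=Ea^2\dot\delta$, and start with $\delta,\dot\delta>0$ and $\delta_b,\dot\delta_b\ge0$. Equations (\ref{growth}) preserve these signs, and
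\be
\frac{d}{dt}(\delta\Pi)\ge\frac{\Pi^2}{Ea^2}+\frac32H^2\Omega\,\ep\,Ea^2\delta^2\ge H\sqrt{6\Omega\ep}\;\delta\Pi\,.
\ee
The rate involves $\sqrt\ep$, which is the quantity controlled by (\ref{mean}). Hence, with $\Omega_{\min}$ the least density fraction of the brane matter,
\be \label{runaway}
\ln\frac{(\delta\Pi)_2}{(\delta\Pi)_1}\ \ge\ \sqrt{6\Omega_{\min}\ep_{\min}}\,\left(\Delta-2\varpi H_1\tau_{\max}\right).
\ee
Ordinary cold dark matter has $\delta\Pi\propto a^{5/2}$ in the matter era. In a long anti-de Sitter throat the exponent is at least $\sqrt{3N\Omega_{\min}}$, which exceeds $15$ for $N=100$ and $\Omega_{\min}=0.8$.

These bounds concern the limit of short wavelengths, and two effects can postpone that limit. One is the small sound speed of a heavily loaded brane, $\rho\gg\sigma$. Its role is seen exactly for a radial mode of a brane held at rest, with gravity switched off and $a=1$. Equations (\ref{dust}) and (\ref{brane}) then have constant coefficients, and modes proportional to $e^{\Gamma t}$ obey
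\be
\Gamma^2\left[(\sigma+\rho)\Gamma^2+\sigma(k^2+\mu^2)\right]=\frac{\rho k^2}{\tau^2}\,,
\ee
where $\mu$ is the inverse range of the force. There is a growing mode for every $k$. At fixed $\mu^2\geq0$ its rate increases with the load and tends to $\sqrt{k/\tau}$, the Rayleigh-Taylor rate for a gravitational acceleration $1/\tau$. Far from hiding the force, a heavy load makes the matter drip.

The other effect is a short range, but on a moving brane the range is fixed by the motion. For radial motion, write the terms of (\ref{brane}) that involve $\chi$ as $d(K\dot\chi)/dt+a^3\sigma\ga(k^2/a^2+\mu^2)\chi$. The background equation, divided by $a^3$, depends explicitly on time only through the terms $3H\sigma\ga v+\nu F/a^3$. Differentiating it gives $d(K\dot v)/dt+a^3\sigma\ga\mu^2v=3H\nu F-3a^3\dot H\sigma\ga v$. With $\xi=d\ln E/d\ln a\neq0$, so that $\ep=2M^2H^2\xi^2/(\sigma\ga v^2)$, this is the exact identity
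\be
\mu^2=\frac{9\,\Omega H^2\ep}{2\,\xi}-3\dot H-\frac{1}{a^3\sigma\ga v}\frac{d}{dt}(K\dot v)\,.
\ee
What follows from it is an estimate, and none of the bounds above relies on it. If the background changes on the Hubble time and $c\sim1$, the last two terms are of order $H^2$. The Yukawa-suppressed force then satisfies
\be
\frac1{\ep_k}\simeq\frac1\ep+\frac{9\Omega}{2\xi}\left(\frac{aH}{k}\right)^2,
\ee
and we recover the adiabatic instability of \cite{BFT}. For $\ep\gtrsim1$, keeping $|\ep_k|<10^{-2}$ at $k=300\,aH$ requires $|\xi|\lesssim10^{-6}$. A potential that is stiff enough to hide the force also stops the brane from changing the dark matter in any observable way.

The same conclusions apply if the dust on the brane is baryonic. The motion of the brane cannot screen the visible sector in a throat, and the mean force (\ref{main}) is more than five orders of magnitude above the level probed in the Solar System. The results also show where a viable scenario could still be sought. The brane may be pinned by its potential. It may move in the weakly warped bulk, subject to (\ref{sumrule}). It may move along a minimum of $A$, such as the three-sphere at the Klebanov-Strassler tip \cite{KS}, where the static weight vanishes as in the Damour-Polyakov mechanism \cite{DP}. Or its matter may have masses that do not follow the induced metric. We have not excluded any of these.

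Earlier studies of disformal couplings treated the scalar charge \cite{Sak1,Sak2}, the post-Newtonian parameters \cite{ISS} and the growth of structure \cite{vdBT} for a single field, and evaluated them along the solutions of chosen potentials. The dark D-brane cosmologies found in that way are consistent with our bounds because they have $H\tau\gtrsim1$. An ultrarelativistic descent of an anti-de Sitter throat in a power-law universe, as in \cite{KWZ}, has $\tau\simeq t$. The models of \cite{vdBT} have $\sigma=\phi^4/h_0$ and $V=V_0M^2\phi^2$, so the Friedmann equation gives $H^2\tau^2\ge V_0h_0/3$, which is at least $1/2$ for their parameter choices. They remain meaningful as four-dimensional field theories, but they place the Kaluza-Klein scale of the throat at the Hubble scale. Two older ideas lie behind the present approach. Lower bounds on integrated acceleration have a history in general relativity \cite{CGL}, and the comparison of the volume of a throat with its flux is due to Baumann and McAllister \cite{BM}. Applied to matter on a brane, they show that a light D3-brane in a throat always makes its presence felt.

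\end{document}
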